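% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\define\cc{{\Bbb C}}
\define\dd{{\frak d}}
\define\hh{{\frak h}}
\define\nn{{\frak n}}
\define\dz{\frac{d}{dz}}
\define\ep{\varepsilon}
\define\Hom{\operatorname{Hom}}
\define\Ext{\operatorname{Ext}}
\define\Res{\operatorname{Res}}
\define\Spec{\operatorname{Spec}}

\topmatter
\title A Hodge decomposition for the Virasoro equivariant cohomology\\
of the dressed moduli of Riemann surfaces \endtitle
\rightheadtext{Virasoro equivariant cohomology of the dressed moduli}
\abstract
The Lie algebra $\dd=\cc((z))\dz$ acts transitively on the dressed moduli space of curves of genus $g$, with any number of marked points. We determine the equivariant $(p,q)$ cohomology of this space whenever $q-p<[(2g-2)/3]$. It is the tensor product of the Gel'fand-Fuks cohomology of $\dd$ with a polynomial algebra lying on the diagonal $p=q$, and in the stable range the diagonal is the cohomology of the moduli space. In every genus the groups are finite dimensional and vanish for $p>q$. We also show that the Mumford conjecture is equivalent to a statement about the equivariant cohomology of the structure sheaf.
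\endabstract
\endtopmatter
\document

\heading Introduction. \endheading
The Lie algebra $\dd=\cc((z))\dz$, which is the Virasoro algebra without its centre, acts infinitesimally and transitively on the dressed moduli space [ADKP] [BS] [Ko]. This space classifies compact Riemann surfaces with a point and a formal coordinate at that point. It thus resembles a flag manifold, and one may hope to describe its cohomology by Lie algebra cohomology, through a Hodge decomposition. Kawazumi [Ka1] [Ka2] [Ka3] developed complex analytic Gel'fand-Fuks theory with the moduli space in view. The central objects of his programme are the equivariant $(p,q)$ cohomology groups. We compute them for all $p$ and $q$ with $q-p$ less than about two thirds of the genus, and obtain the Hodge decomposition.

We work in algebraic geometry over $\cc$. Fix a genus $g\ge2$ and put $s(g)=[(2g-2)/3]$. The following objects will be used throughout.
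\roster
\item $M_l$ is the smooth variety classifying smooth projective curves of genus $g$ with distinct points $x,y_1,\dots,y_l$ and a non-zero tangent vector at $x$. Replacing the vector by a formal coordinate $z$ at $x$, we get the dressed moduli space $X_l\to M_l$. In particular $X_1$ is the universal punctured curve over $X_0$.
\item $H^*(\dd)=\cc[c]\otimes\bigwedge(\theta)$ is the continuous cohomology of $\dd$. Here $c$ is the Virasoro class, of degree $2$, and $\theta$ has degree $3$.
\item $P_l=\cc[w_1,w_2,\dots;v_1,\dots,v_l]$ is the polynomial algebra with $\deg w_n=2n$ and $\deg v_i=2$. Its part of degree $j$ is written $P^j_l$.
\endroster
The groups to be computed, defined in \S1, are
$$
H^{p,q}_l:=H^q_\dd(X_l;\Omega^p),\qquad\text{and in particular}\quad K^q_l:=H^q_\dd(X_l;\Cal O).
$$

The closest earlier work is [Ka2]. It treats, in the analytic category and for $p\ge q$, the cohomology of the isotropy algebra of a point of $X_0$ with values in the $p$-forms. That cohomology vanishes for $p>q$, and for $p=q$ it gives stably the algebra of Morita-Mumford classes. The local vanishing theorem is proved in [Ka3], where Remark 4.10(3) suggests that the equivariant groups of the moduli space and of the universal family vanish for $p>q$. Hennion and Kapranov [HK] determined the cohomology of the algebraic isotropy algebra with trivial coefficients. Fishel, Grojnowski and Teleman [FGT] computed the Hodge cohomology of flag varieties of loop groups. We know of no earlier determination of the groups $H^{p,q}_l$ for $q>p$.

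Our method has two steps. First we globalize the fundamental exact sequence of [Ka3]. Together with an addition theorem, it shows that $H^{p,q}_l$ is built out of the groups $K^{q-p}_{l+k}$, $0\le k\le p$. The $p$-forms therefore enter the de Rham complex with a shift of degree by $2p$. This permits an induction on the degree, for all $l$ at once, in which $K^*_l$ is recovered from the de Rham cohomology. The results are as follows.
\roster
\item In every genus $H^{p,q}_l$ is finite dimensional and vanishes for $p>q$, and $\bigoplus_pH^{p,p}_l\cong P_l$ (Theorem 4.5). This establishes the vanishing suggested in [Ka3], for the algebraic form of the dressed moduli.
\item The main theorem (Theorem 5.4): for every $p$ and $l$,
$$
H^{p,q}_l\cong H^{q-p}(\dd)\otimes P^{2p}_l\qquad\text{if }\ q-p<s(g).
$$
Moreover $H^{p,p}_l\cong H^{2p}(M_l;\cc)$ for $2p\le s(g)$, and there is a Hodge decomposition
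$$
\bigoplus_{p+q=j}H^{p,q}_l\cong\bigoplus_{a+b=j}H^a(\dd)\otimes H^b(M_l;\cc)\qquad(j<s(g)).
$$
\item In every genus, the natural maps $H^*(\dd)\to K^*_l$ are isomorphisms up to a given degree, for all $l$, exactly when the natural maps $P_l\to H^*(M_l;\cc)$ are. See Theorem 5.1 for the precise statement. This gives a Lie theoretic equivalent of the Mumford conjecture.
\endroster
The proof of (2) uses the Madsen-Weiss theorem. The proofs of (1) and (3) do not.

\demo{Contents}\par
\S1. Equivariant cohomology.\par
\S2. Preliminaries.\par
\S3. Addition theorem.\par
\S4. Fundamental exact sequence.\par
\S5. Hodge decomposition.\par
\enddemo

\beginsection 1. Equivariant cohomology.\par
Put $e_k=z^{k+1}\dz$ and $L_b=z^{b+1}\cc[[z]]\dz$. A module over $\dd$ or $L_0$ is {\it smooth} if each vector is killed by some $L_b$. Eigenvalues of $e_0$ are called weights, and $1_\nu$ is the one dimensional $L_0$ module of weight $\nu$.

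A continuous $q$ cochain with values in a smooth $\dd$ module $V$ is an alternating multilinear map $\dd^q\to V$ whose restriction to each $(L_{-a})^q$ factors through $(L_{-a}/L_b)^q$ for some $b$. Likewise $C^q(L_0;V)=\bigwedge^qL_0^*\otimes V$, where $L_0^*$ is the continuous dual. Let $\nn$ be the span of $e_{-1},e_{-2},\dots$, and let $C^*(\nn)_j$ be the weight $j$ part of its cochain complex, which is finite dimensional. As graded vector spaces,
$$
C^*(\dd;V)=\prod_{j\ge0}C^*(\nn)_j\otimes C^*(L_0;V).\tag1.1
$$
In particular $C^q(\dd;V)$ is an exact functor of $V$.

\proclaim{Lemma 1.2} The functor $H^q(\dd;\cdot)$ commutes with filtered direct limits of smooth modules, and $H^q(\dd)$ is finite dimensional.
\endproclaim
\demo{Proof} Let $F^j$ be the product of the factors of index $\ge j$ in (1.1). The $\nn$ component of $[L_0,e_{-k}]$ lies in the span of $e_{-1},\dots,e_{-k}$, and only $e_0$ contributes to the coefficient of $e_{-k}$. Hence $F^j$ is a subcomplex, and as complexes
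$$
F^j/F^{j+1}=C^*(\nn)_j\otimes C^*(L_0;1_j\otimes V).
$$
By Goncharova's theorem [Go], $H^r(\nn)_j=0$ unless $j=(3r^2\pm r)/2$. So there is a $j_0$, depending only on $q$, such that $F^j/F^{j+1}$ has no cohomology in degrees $\le q+1$ for $j\ge j_0$. The filtration is complete, so the same holds for $F^{j_0}$. Thus $H^q(\dd;V)=H^q(F^0/F^{j_0})$, and $F^0/F^{j_0}$ commutes with filtered direct limits. Finally, $H^*(L_0;1_j)$ is computed by the weight zero subcomplex, which is finite dimensional.\qed\enddemo

The weight zero subcomplex of $C^*(\dd)$ carries the cohomology and is the same as for $\cc[z,z^{-1}]\dz$. So the description of $H^*(\dd)$ in the Introduction is the algebraic form of the Gel'fand-Fuks theorem on the circle; see [F] and [HK]. We use it only to make the answers explicit. The main arguments need just Lemma 1.2 and $H^1(\dd)=0$.

Let $Y$ be a quasi-compact separated scheme on which $\dd$ acts by vector fields. A {\it $\dd$ sheaf} is a quasi-coherent sheaf with an action of $\dd$ which obeys the Leibniz rule and is smooth on sections over affine open sets. Let $\Cal F$ be a $\dd$ sheaf, or a bounded below complex of them whose differentials may be differential operators. Using the \v Cech complex of a finite affine covering $\frak U$, we put
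$$
H^*_\dd(Y;\Cal F):=H^*\bigl(\operatorname{Tot}C^*(\dd;\check C^*(\frak U;\Cal F))\bigr).
$$
By (1.1) the sheaves $C^q(\dd;\Cal F)$ are products of quasi-coherent sheaves, hence acyclic on affine sets. So this is the hypercohomology used in [Ka3] \S1.

Every open set is stable under $\dd$. For a closed set $Z$ with quasi-compact complement, we therefore have groups with supports in $Z$, defined by the cone of restriction to $Y-Z$. Since $C^q(\dd;\cdot)$ is exact, the usual formalism carries over: long exact sequences, excision, cup products with supports, and invariance under direct image by equivariant affine maps. All these groups are $H^*(\dd)$ modules. The projection to $C^0(\dd;\cdot)$ gives a {\it forgetful map} to $H^*(Y;\Cal F)$, which kills the multiples of $H^{>0}(\dd)$.

We call a map of graded vector spaces {\it $d$-connected} if it is bijective in degrees $<d$ and injective in degree $d$. If it is induced by a cochain map, this means that the cone has no cohomology in degrees $<d$.

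\beginsection 2. Preliminaries.\par
Let $\pi:U_l\to X_l$ be the universal curve with the point $x$ removed. It is an affine morphism with disjoint sections $y_1,\dots,y_l$. We write $\omega$ for its relative cotangent sheaf, and $U_l^k$ for its $k$-fold fibre product. The space $X_{l+k}$ is the open part of $U_l^k$ where the $k$ new points differ from each other and from the $y_i$. It is affine over $X_l$.

Over an affine open set $\Spec R\subset M_l$, the scheme $X_l$ is the spectrum of a polynomial ring $\hat R$ over $R$ in countably many variables. Hence its algebraic de Rham cohomology is $H^*(M_l):=H^*(M_l;\cc)$.

We use the Virasoro uniformization in the following form ([ADKP], [BS], [Ko], [FB] Ch.17). The algebra $\dd$ acts on $X_0$ and $U_0$ compatibly with $\pi$, and $L_0$ acts by changing the coordinate $z$. The Laurent expansion $\pi_*\Cal O\to\Cal O((z))$ is equivariant when $\dd$ acts both on the coefficients and on $z$. The linear extension $\Cal O((z))\dz\to TX_0$ of the action is surjective, with kernel $\pi_*\omega^{-1}$.

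Give $X_l\subset U_0^l$ the diagonal action. A vector field on an affine curve can take prescribed values at finitely many points, so we get an exact sequence
$$
0\to\pi_*\omega^{-1}(-{\tsize\sum}y_i)\to\Cal O((z))\dz\to TX_l\to0.\tag2.1
$$
By the equivariance of the Laurent expansion, an element of the kernel acts on $U_l$ as the vertical vector field which it is. Dualizing (2.1) by the residue pairing and Serre duality, we obtain an isomorphism of $\dd$ sheaves
$$
\Omega^1_{X_l}=\pi_*\Cal Q,\qquad\Cal Q:=\omega^2({\tsize\sum}y_i).\tag2.2
$$

\proclaim{Lemma 2.3} There is an isomorphism of $H^*(\dd)$ modules
$$
H^*_\dd(X_l;\Omega^\bullet)\cong H^*(\dd)\otimes H^*(M_l),
$$
under which the forgetful map is reduction modulo $H^{>0}(\dd)$.
\endproclaim
\demo{Proof} This is Kalkman's conjugation [Kal]. Let $\iota_k$ and $\Cal L_k$ be the contraction and the Lie derivative along $e_k$, and put $\gamma=\sum_ke_k^*\iota_k$. A form is killed by $\iota_k$ for large $k$, so $\gamma$ acts on continuous cochains. It is nilpotent in each total degree.

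Let $\delta$ be the Lie algebra differential for the trivial action. Cartan's formulas give $[\gamma,d]=\sum e_k^*\Cal L_k$, $[\gamma,[\gamma,d]]=-2[\gamma,\delta]$ and $[\gamma,[\gamma,\delta]]=0$. Hence
$$
e^\gamma(\delta+d)e^{-\gamma}=\delta+{\tsize\sum}e_k^*\Cal L_k+d.
$$
So the complex is isomorphic to the one for the trivial action. The operator $e^\gamma$ is $C^*(\dd)$-linear and does not change the component in $C^0(\dd;\cdot)$.\qed\enddemo

Next we prepare some local modules. Let $G$ be the automorphism group scheme of $\cc[[t]]$, and let $G_1$ be its pro-unipotent radical. Their Lie algebras are $L_0$ and $L_1$, written in the variable $t$. Put $W_1=\cc[[t]]\frac d{dt}$. Let $a_{-1},a_0,a_1,\dots$ be the basis of $W_1^*$ dual to the $e_k$, so that $a_k$ has weight $-k$, and put $S_n=S^n(W_1^*)$.

A rational $G^l$ module $N$ is a union of finite dimensional algebraic representations. We call it {\it acyclic} if $H^*(L_0^l;N)=0$. By the K\"unneth formula, an external tensor product is acyclic as soon as one factor is.

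\proclaim{Lemma 2.4} Let $r\ge0$ and $n\ge1$.
\roster
\item The vector $a_0^r\in S^r(L_0^*)$ is invariant, and $S^r(L_0^*)/\cc a_0^r$ is acyclic.
\item $S_n$ is acyclic.
\item There is an exact sequence $0\to1_1\otimes S_n\to J_n\to\cc\to0$ with $J_n$ acyclic.
\endroster
\endproclaim
Parts (2) and (3) are a form of the known computation of $H^*(W_1;S_n)$ [D] [Kh].
\demo{Proof} The weight zero subcomplex of $C^*(L_0;N)$ is $\bigwedge(e_0^*)\otimes C^*(L_1;N)_0$. So $N$ is acyclic if $H^*(L_1;N)$ has no weight zero part, and in particular if all weights of $N$ are negative. This gives (1).

Let $\tilde S_n$ be the degree $n$ part of $S^*(W_1^*)[a_{-1}^{-1}]$. A formal vector field with $a_{-1}\ne0$ is made constant by a unique element of $G_1$. Hence $\tilde S_n\cong a_{-1}^n\Cal O(G_1)$ as a $G_1$ module. The Poincar\'e lemma gives $H^*(L_1;\tilde S_n)=\cc a_{-1}^n$, which has weight $n$. Thus $\tilde S_n$ and $1_1\otimes\tilde S_n$ are acyclic.

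All weights of $\tilde S_n/S_n$ are $\le-1$, which proves (2). The weight $-1$ part is spanned by $a_{-1}^{-1}a_0^{n+1}$. So $J_n:=1_1\otimes(S_n+\cc a_{-1}^{-1}a_0^{n+1})$ is a submodule of $1_1\otimes\tilde S_n$, and the quotient has negative weights. This proves (3).\qed\enddemo

The formal coordinates at $y_1,\dots,y_l$ form a $\dd$ equivariant $G^l$ torsor over $X_l$. Thus every rational $G^l$ module $N$ has an {\it associated} $\dd$ sheaf $\Cal N$ on $X_l$. For example, $1_1$ gives the cotangent line at the point in question.

\beginsection 3. Addition theorem.\par
\proclaim{Theorem 3.1} If $N$ is an acyclic rational $G^l$ module, then $H^*_\dd(X_l;\Cal N)=0$.
\endproclaim
This is an algebraic substitute, in families, for the addition theorem of [BoS] and [Ka1]. The proof uses the diagonal filtration of Gel'fand and Fuks [F], whose algebraic form appears in [HK].

Let $\Spec R\subset M_l$ be an affine open set over which formal coordinates at the $y_i$ have been chosen. Let $U$ be the punctured curve over $R$, and put $\hh=\Gamma(U,\omega^{-1}(-\sum y_i))$. The filtration by the order of pole at $x$ shows that $\Cal O(U)$ is projective over $R$. Taylor expansion is a homomorphism of Lie algebras $\hh\to R\hat\otimes L_0^l$. Through it $\hh$ acts on $E\otimes N$, for any $R$ module $E$ and any rational $G^l$ module $N$.

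Consider a decomposition $\Pi$ of $\{1,\dots,q\}$ into possibly empty blocks $A_1,\dots,A_l$ and unordered non-empty blocks $B_1,\dots,B_k$. We call the latter {\it free}. The decomposition defines a {\it flat}
$$
Z_\Pi=\{x_a=y_i\ (a\in A_i),\ \ x_b=x_{b'}\ (b,b'\in B_j)\}\subset U^q,\qquad Z_\Pi\cong U^k.
$$
An intersection of flats is a flat or is empty. Let $\Delta_k$ be the union of the flats with at most $k$ free blocks. It is the locus where the $x_a$ take at most $k$ values other than the $y_i$.

The space $T^q=\Hom_R(\hh^{\otimes q},E\otimes N)$ is a module over $\Cal O(U^q)$. For a closed set $Z$, let $\Gamma_Z\subset T^q$ consist of the elements killed by a power of the ideal of $Z$.

\proclaim{Lemma 3.2} For flats $Z_1,\dots,Z_m$ we have $\Gamma_{Z_1\cup\dots\cup Z_m}=\Gamma_{Z_1}+\dots+\Gamma_{Z_m}$.
\endproclaim
\demo{Proof} Let $I\subset\Cal O=\Cal O(U^q)$ be the ideal of a flat $Z$. The module $\hh^{\otimes q}/I^n\hh^{\otimes q}$ is an iterated extension of projective $\Cal O(Z)$ modules, so it is projective over $R$. Therefore
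$$
\Ext^i_{\Cal O}(\Cal O/I^n,T^q)=\Ext^i_R(\hh^{\otimes q}/I^n\hh^{\otimes q},E\otimes N)=0\qquad(i>0),
$$
and the local cohomology $H^i_Z(T^q)$ vanishes for $i>0$. The intersection of $Z_m$ with $Z_1\cup\dots\cup Z_{m-1}$ is a union of at most $m-1$ flats. By induction on $m$, the Mayer-Vietoris sequence gives both the same vanishing for the union and the lemma.\qed\enddemo

\proclaim{Lemma 3.3} Let $N$ be finite dimensional. The complex $C^*_R(\hh;E\otimes N)$ of all $R$-multilinear cochains has an exhaustive filtration $0=F_{-1}\subset F_0\subset\cdots$, natural in $N$, such that
$$
F_k/F_{k-1}\cong D_k(E)\otimes C^*(L_0^l;N).
$$
Here the complex $D_k(E)$ does not depend on $N$.
\endproclaim
\demo{Proof} Let $F_k$ consist of the cochains lying in $\Gamma_{\Delta_k}$. Every $q$ cochain lies in $F_q$.

The bracket is a bidifferential operator. So if $f$ is supported on $Z$, then $f([\xi_0,\xi_1],\xi_2,\dots)$ is supported on the image of $Z$ under the map which repeats the first point. Since $N$ is finite dimensional, the action depends only on finite jets at the $y_i$. So $\xi_0\cdot f(\xi_1,\dots)$ is supported on $\bigcup_iy_i\times Z$. Hence $F_k$ is a subcomplex.

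Two distinct flats with $k$ free blocks meet inside $\Delta_{k-1}$. Together with Lemma 3.2 this gives
$$
\Gamma_{\Delta_k}/\Gamma_{\Delta_{k-1}}=\bigoplus_\Pi\Gamma_{Z_\Pi}/\Gamma_{Z_\Pi\cap\Delta_{k-1}},\tag3.4
$$
where $\Pi$ has exactly $k$ free blocks. Let $B=\bigcup B_j$, and let $\Pi'$ be the induced partition of $B$. An element of $\Gamma_{Z_\Pi}$ depends on an argument with index in $A_i$ only through a finite jet at $y_i$. Thus
$$
\Gamma_{Z_\Pi}=\Gamma_{Z_{\Pi'}}\Hom_R(\hh^{\otimes B},E)\otimes\bigotimes_i(L_0^*)^{\otimes A_i}\otimes N.\tag3.5
$$
Being supported on $\Delta_{k-1}$ is a condition on the first factor alone.

Let $\tilde D_k\subset C^*_R(\hh;E)$ consist of the cochains supported where the $x_a$ take at most $k$ values altogether. As above, it is a subcomplex. Put $D_k(E)=\tilde D_k/(\tilde D_k\cap F_{k-1})$. By Lemma 3.2, it is the alternating part of the sum of those terms in (3.4), for trivial $N$, in which every $A_i$ is empty.

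Taylor expansion and the wedge product define a cochain map $\tilde D_k\otimes C^*(L_0^l;N)\to F_k$. It induces a cochain map $D_k(E)\otimes C^*(L_0^l;N)\to F_k/F_{k-1}$. Taking alternating parts in (3.4) and (3.5), we see that this map is bijective.\qed\enddemo

\demo{Proof of Theorem 3.1} Cover $M_l$ by finitely many sets $\Spec R$ as above. Their intersections are of the same kind, so it suffices to prove $H^*(\dd;\Cal N(\hat R))=0$. Write $N$ as the union of its finite dimensional submodules $N_\alpha$. By Lemma 1.2, we have to show that $\varinjlim C^*(\dd;\Cal N_\alpha(\hat R))$ has no cohomology.

Extend the cochains $\hat R$-linearly and continuously to the Lie algebroid $\hat R((z))\dz$. By (2.1) its isotropy ideal is $\hat R\otimes_R\hh$. For large $b$ this ideal meets $z^b\hat R[[z]]\dz$ in zero. The quotient by the sum of the two is a first cohomology module of the complete curve, and is finitely generated and projective. So the ideal is discrete and has an open complement, whose continuous dual is $\Omega^1_{\hat R}$.

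The Hochschild-Serre filtration for this ideal is finite in each degree. By what was just said, its graded pieces are
$$
C^{*-a}_R(\hh;\Omega^a_{\hat R}\otimes N_\alpha),\qquad a\ge0.
$$
Here $\hh$ acts trivially on $\Omega^a_{\hat R}$, because we are dividing by an ideal. It acts on $N_\alpha$ through Taylor expansion, by the remark after (2.1).

Now apply Lemma 3.3 and pass to the limit over $\alpha$. The resulting graded pieces are $D_k(\Omega^a_{\hat R})\otimes C^*(L_0^l;N)$, and they have no cohomology.\qed\enddemo

\beginsection 4. Fundamental exact sequence.\par
Fix $l$ and $p$. On $U_l^p$ consider $\Cal V_p=(\Cal Q[-1])^{\boxtimes p}$, a line bundle placed in degree $p$. The symmetric group $\frak S_p$ acts on it with the Koszul signs. By (2.2),
$$
H^{p,q}_l=H^{p+q}_\dd(U_l^p;\Cal V_p)^{\frak S_p},
$$
and the wedge product corresponds to the external product followed by averaging.

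The flats $Z_\Pi$ and their unions $\Delta_k$ are defined in $U_l^p$ as in \S3. If $\Pi$ has $k$ free blocks, then $Z^\circ_\Pi:=Z_\Pi-\Delta_{k-1}$ is isomorphic to $X_{l+k}$. Write $H^*_Z$ for the equivariant cohomology of $\Cal V_p$ with supports in a locally closed set $Z$. For $0\le k\le p$ we have $\frak S_p$ equivariant exact sequences
$$
\cdots\to H^j_{\Delta_{k-1}}\to H^j_{\Delta_k}\to\bigoplus_\Pi H^j_{Z^\circ_\Pi}\to H^{j+1}_{\Delta_{k-1}}\to\cdots,\tag4.1
$$
where $\Pi$ has exactly $k$ free blocks, $\Delta_{-1}=\emptyset$ and $\Delta_p=U^p_l$. They are a global form of the fundamental exact sequence (4.5) of [Ka3].

Each flat is smooth over $X_l$. So the local cohomology of $\Cal V_p$ along $Z_\Pi$ is a single sheaf, in degree $2p-k$. It is the external product of the sheaves belonging to the separate blocks. We examine the two kinds of blocks.

A point tied to $y_i$ contributes $\Cal H^1_{y_i}(\Cal Q)$, in degree $2$. This sheaf is associated with $\cc((t))dt^2/t^{-1}\cc[[t]]dt^2=L_0^*$. The degree is even, so the $\frak S_r$ invariants for $r$ such points are associated with $S^r(L_0^*)$. The invariant vector $a_0$ defines a class $v_i\in H^2_{y_i}$.

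For a free block of $n$ points, we work on $U_0^n$, with small diagonal $\delta$. Let $\Cal M_n$ be the $\frak S_n$ invariant part of the local cohomology sheaf of $\Cal V_n$ along $\delta$. It sits in degree $2n-1$.

Add an auxiliary point $x_0$, and take the local cohomology of $\Cal O\boxtimes\Cal V_n$ and $\omega\boxtimes\Cal V_n$ along the small diagonal of $U_0^{n+1}$. Since $W_1^*=\cc((t))dt^2/\cc[[t]]dt^2$, these are the sheaves in the variable $x_0$ associated with $(W_1^*)^{\otimes n}$ and $1_1\otimes(W_1^*)^{\otimes n}$. Each factor $W_1^*$ again has degree $2$, so $\frak S_n$ permutes the factors without signs. The relative differential and the residue in the variable $x_0$ commute with $\frak S_n$ and $\dd$. They give an exact sequence
$$
0\to\Cal S_n\overset d\to\longrightarrow\omega\otimes\Cal S_n\overset\Res\to\longrightarrow\Cal M_n\to0,\tag4.2
$$
where $\Cal S_n$ is associated with $S_n$. To check exactness, take an \'etale coordinate $t$ and put $s=t(x_0)-t(x_1)$. Before taking invariants, the sequence is the tensor product of the local cohomology sheaf along $\delta$ with the exact sequence
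$$
0\to\cc[s^{\pm1}]/\cc[s]\overset{d/ds}\to\longrightarrow\cc[s^{\pm1}]/\cc[s]\overset\Res\to\longrightarrow\cc\to0.
$$

Let $u_n\in H^1_\dd(X_1;\omega\otimes\Cal S_n)$ be the class of the extension in Lemma 2.4(3), and put $w_n=\Res u_n\in H^{2n}_\delta$. We pull $w_n$ back to $U_l^n$ and use the inclusion $\omega^2\subset\Cal Q$. Forgetting supports, we obtain classes $v_i\in H^{1,1}_l$ and $w_n\in H^{n,n}_l$. They define an algebra homomorphism $\Phi$, with components
$$
\Phi:H^{q-p}(\dd)\otimes P_l^{2p}\to H^{p,q}_l.
$$
Its component for $p=0$ is the unit map $\ep_l:H^*(\dd)\to K^*_l$.

For a decomposition $\Pi$, let $\frak S_\Pi\subset\frak S_p$ be the subgroup preserving every block. Form the external product
$$
w_\Pi=\prod_iv_i^{|A_i|}\prod_jw_{|B_j|}\in H^{2p}_{Z_\Pi}.
$$

\proclaim{Lemma 4.3} If $\Pi$ has $k$ free blocks, there is an isomorphism of $H^*(\dd)$ modules
$$
K^*_{l+k}\cong(H^{*+2p}_{Z_\Pi^\circ})^{\frak S_\Pi}.
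$$
It sends $1$ to the restriction of $w_\Pi$, and it commutes with the permutations of free blocks of equal size.
\endproclaim
\demo{Proof} Away from the $y_i$ we have $\Cal Q=\omega^2$. Take the external product of the sequences (4.2) and of the sheaves at the $y_i$, and restrict it to $X_{l+k}$. This is a finite left resolution of the $\frak S_\Pi$ invariant local cohomology sheaf. Its terms are sums of the sheaves associated with the $G^{l+k}$ modules
$$
\bigotimes_iS^{|A_i|}(L_0^*)\otimes\bigotimes_j(1_{\nu_j}\otimes S_{|B_j|}),\qquad\nu_j\in\{0,1\}.
$$
All sheaves involved are summands of quasi-coherent sheaves, so we may compute with their direct images on $X_l$.

If some $\nu_j$ is $0$, the module is acyclic by Lemma 2.4(2), and it contributes nothing by Theorem 3.1. Let $N_\Pi$ be the module with all $\nu_j=1$. Then $\Res$ identifies $H^{*+k}_\dd(X_{l+k};\Cal N_\Pi)$ with the right hand side of the lemma.

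Now start from the trivial module and replace its factors, one at a time, by those of $N_\Pi$. At $y_i$, multiplication by $a_0^{|A_i|}$ is an isomorphism on equivariant cohomology, by Lemma 2.4(1) and Theorem 3.1. At the $j$-th new point, multiplication by $u_{|B_j|}$ is the connecting homomorphism of the sequence in Lemma 2.4(3), tensored with the other factors. It is an isomorphism by Theorem 3.1 again. Hence
$$
f\mapsto\Res\Bigl(f\prod_ia_0^{|A_i|}\prod_ju_{|B_j|}\Bigr)
$$
is the required isomorphism. Each block contributes a class of even total degree, so permuting blocks introduces no sign.\qed\enddemo

\proclaim{Proposition 4.4} Let $d\ge0$.
\roster
\item If $\ep_l$ is $d$-connected for all $l$, then for all $l$ and $p$ the map $\Phi$ is bijective for $q-p<d$ and injective for $q-p=d$.
\item If $K^j_l$ is finite dimensional for all $l$ and all $j<d$, then so is $H^{p,q}_l$ for $q-p<d$.
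\endroster
\endproclaim
\demo{Proof} The $\frak S_p$ orbits of decompositions with $k$ free blocks correspond to the monomials $m\in P_l^{2p}$ having exactly $k$ factors $w_n$. By Lemma 4.3, the invariant part of the third term of (4.1) is
$$
\bigoplus_m(K^{j-2p}_{l+k})^{\operatorname{Aut}m},
$$
where $\operatorname{Aut}m$ permutes the new points of equal multiplicity. This proves (2).

Averaging $w_\Pi$ over $\frak S_p$ lifts the monomial $m$ to $(H^{2p}_{\Delta_k})^{\frak S_p}$. The image of this lift in the third term is a non-zero multiple of $1$ in the summand of $m$. Let $P_{\le k}$ be the span of the monomials in $P_l^{2p}$ with at most $k$ factors $w_n$. The lifts define a morphism from the split exact sequence
$$
0\to H^*(\dd)\otimes P_{\le k-1}\to H^*(\dd)\otimes P_{\le k}\to H^*(\dd)\otimes(P_{\le k}/P_{\le k-1})\to0
$$
to the invariant part of (4.1). On the third term it is, up to non-zero factors, a sum of invariant parts of $\ep_{l+k}$. So it is $(2p+d)$-connected there. Assertion (1) follows from the five lemma, by induction on $k$.\qed\enddemo

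\proclaim{Theorem 4.5} For all $g\ge2$ and $l\ge0$ the following hold.
\roster
\item $H^{p,q}_l=0$ if $p>q$.
\item $\Phi:P_l\to\bigoplus_pH^{p,p}_l$ is an isomorphism of algebras.
\item Every $H^{p,q}_l$ is finite dimensional.
\endroster
\endproclaim
\demo{Proof} By (2.1) an invariant function on $X_l$ is constant. Also $H^1(\dd)=0$. So every $\ep_l$ is $1$-connected, and Proposition 4.4(1) gives (1) and (2).

For (3), suppose that $K^j_l$ is finite dimensional for all $l$ and all $j<d$. Consider the exact sequence
$$
H^d_\dd(X_l;\Omega^\bullet)\to K^d_l\to H^{d+1}_\dd(X_l;\Omega^{\ge1}).
$$
The first term is finite dimensional by Lemmas 1.2 and 2.3. The last is built from the groups $H^{p,q}_l$ with $p\ge1$ and $p+q=d+1$. For these $q-p<d$, so they are finite dimensional by Proposition 4.4(2). By induction every $K^d_l$ is finite dimensional, and Proposition 4.4(2) gives (3).\qed\enddemo

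\beginsection 5. Hodge decomposition.\par
By Theorem 4.5(1), $H^j_\dd(X_l;\Omega^{\ge p+1})=0$ for $j\le2p+1$. Therefore
$$
H^{2p}_\dd(X_l;\Omega^{\ge p})\cong H^{p,p}_l=P^{2p}_l.
$$
These identifications are multiplicative and define algebra homomorphisms
$$
\Psi_l:H^*(\dd)\otimes P_l\to H^*_\dd(X_l;\Omega^\bullet),\qquad\rho_l:P_l\to H^*(M_l).
$$
The second is obtained from the first by the forgetful map.

\proclaim{Theorem 5.1} For every $g\ge2$ and $d\ge1$, the following conditions are equivalent.
\roster
\item"(a)" $\rho_l:P_l\to H^*(M_l)$ is $d$-connected for all $l$.
\item"(b)" $\ep_l:H^*(\dd)\to K^*_l$ is $d$-connected for all $l$.
\item"(c)" For all $l$ and $p$, $\Phi$ is bijective for $q-p<d$ and injective for $q-p=d$.
\endroster
\endproclaim
\demo{Proof} Conditions (b) and (c) are equivalent by Proposition 4.4.

By Lemma 2.3, $\Psi_l$ is a map of free graded $H^*(\dd)$ modules whose reduction modulo $H^{>0}(\dd)$ is $\rho_l$. Filtering by the degree in $H^*(\dd)$, we see by induction on $d$ that $\Psi_l$ is $d$-connected if and only if $\rho_l$ is.

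It remains to compare $\Psi_l$ with $\ep_l$. We use induction on $d$. For $d=1$ all three conditions hold. For $d\ge2$, each of (a) and (b) implies the same condition for $d-1$. So we may assume (c) for $d-1$.

Represent a basis of $H^*(\dd)\otimes P_l^{2p}$ by cocycles with values in $\Omega^{\ge p}$. This realizes $\Psi_l$ as a filtered cochain map which induces $\Phi$ on the graded pieces. The $p$-th piece is $(2p+d-1)$-connected in the total degree. Hence the part with $p\ge1$ is $(d+1)$-connected, and its cone has no cohomology in degrees $\le d$. The piece with $p=0$ is $\ep_l$. So the cones of $\Psi_l$ and $\ep_l$ have the same cohomology in degrees $<d$, and (a) and (b) are equivalent.\qed\enddemo

We now bring in topology. The variety $M_l$ is a classifying space of the mapping class group of a surface of genus $g$ with one boundary component and $l$ punctures. Let $\kappa_n\in H^{2n}(M_l)$ be the Morita-Mumford classes, pulled back from $M_0$. Let $\psi_i$ be the first Chern class of the cotangent line at $y_i$. We use the Madsen-Weiss theorem [MW], Harer stability in the range of Boldsen and Randal-Williams ([W] Theorem 1.1), and [L] Proposition 2.1. Together they state that
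$$
\cc[\kappa_1,\kappa_2,\dots;\psi_1,\dots,\psi_l]\to H^*(M_l)\quad\text{is bijective in degrees }\le s(g).\tag5.2
$$

\proclaim{Lemma 5.3} If $g\ge4$, the image of $\rho_l$ contains all the classes $\kappa_n$ and $\psi_i$.
\endproclaim
\demo{Proof} A class of degree $2p$ lies in the image exactly when it lifts to $H^{2p}_\dd(X_l;\Omega^{\ge p})$.

We begin with degree $2$. Suppose that the action of $\dd$ lifts to a line bundle, up to a constant $2$ cocycle. Choose local frames $\sigma_\alpha$, and write $\sigma_\beta=h_{\alpha\beta}\sigma_\alpha$ and $\xi\sigma_\alpha=f_\alpha(\xi)\sigma_\alpha$. Since $d$ kills constants, the closed forms $d\log h_{\alpha\beta}$ and $df_\alpha$ make up, with the usual sign, an equivariant $2$ cocycle. So the first Chern class lifts to $H^2_\dd(X_l;\Omega^{\ge1})$.

This applies to the cotangent lines at the $y_i$. It also applies to the Hodge line bundle $\lambda$, on which the Virasoro algebra acts with its centre acting by constants [ADKP] [BS]. As $\kappa_1=12c_1(\lambda)$, the image contains $\kappa_1$ and the $\psi_i$.

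Since $s(g)\ge2$, (5.2) and a count of dimensions show that $\rho_l$ is bijective in degrees $\le2$. Also $P^3_l=0$. So Theorem 5.1 applies with $d=3$, and
$$
H^{p,p+2}_l=H^2(\dd)\cdot H^{p,p}_l\qquad\text{for all }p.\tag{$*$}
$$

Now let $n\ge2$. It suffices to treat $l=0$. Let $\Cal E=\pi_*\omega/d\pi_*\Cal O$ be the bundle on $X_0$ of first de Rham cohomology groups. It carries the Gauss-Manin connection and the horizontal intersection pairing $\langle\ ,\ \rangle$. Dividing first by the forms coming from the base, and then by the fibrewise exact forms, we get
$$
\tsize\int:\pi_*\Omega^{a+1}_{X_1}\to\Omega^a_{X_0}\otimes\Cal E.
$$
With the usual sign, this commutes with the differentials; that is the Katz-Oda description of the connection. It also commutes with contraction by projectable vector fields, and hence with $\dd$.

Let $\psi\in H^2_\dd(X_1;\Omega^{\ge1})$ be the lift of $\psi_1$ constructed above. We obtain
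$$
m_i=\tsize\int\psi^i\in H^{2i-1}_\dd(X_0;\Omega^{\ge i-1}\otimes\Cal E),\qquad\langle m_1,m_n\rangle\in H^{2n}_\dd(X_0;\Omega^{\ge n-1}).
$$
The $m_i$ are equivariant lifts of the twisted classes of [Ka4].

We claim that the forgetful map sends $\langle m_1,m_n\rangle$ to $\pm\kappa_n$ (compare [KM]). Let $f$ be the complete universal curve over $M_0$, let $e=c_1(\omega)$, and let $[x]$ be the class of the section $x$. Its normal bundle is trivial, so $e[x]=[x]^2=0$. Put $b_i=e^i-[x]f^*f_*e^i$. Then $f_*b_i=0$, so $b_i$ comes from $\tau_{\le1}Rf_*\cc$. Off the section $x$ we have $b_i=e^i$, so the component of $b_i$ in $H^{2i-1}(M_0;R^1f_*\cc)$ is the class underlying $m_i$. On such classes the pairing $f_*(b\,b')$ is given by the intersection pairing on $R^1f_*\cc$. Since $\kappa_n=f_*(e^{n+1})=f_*(b_1b_n)$, the claim follows.

Finally, by $(*)$ the image of $\langle m_1,m_n\rangle$ in $H^{n-1,n+1}_0$ lies in $H^2(\dd)\cdot P_0^{2n-2}$. Subtract the corresponding element of $H^2(\dd)\cdot H^{2n-2}_\dd(X_0;\Omega^{\ge n-1})$. The difference comes from $H^{2n}_\dd(X_0;\Omega^{\ge n})$. The forgetful map kills the subtracted term, so $\kappa_n$ has the required lift.\qed\enddemo

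\proclaim{Theorem 5.4} Let $g\ge2$ and $l\ge0$.
\roster
\item For every $p$, the map $\Phi:H^{q-p}(\dd)\otimes P^{2p}_l\to H^{p,q}_l$ is bijective if $q-p<s(g)$, and injective if $q-p=s(g)$.
\item The map $\rho_l:H^{p,p}_l\to H^{2p}(M_l)$ is bijective if $2p\le s(g)$.
\item For $j<s(g)$, the map $\Psi_l\Phi^{-1}$ splits the Hodge filtration, and
$$
\bigoplus_{p+q=j}H^{p,q}_l\cong H^j_\dd(X_l;\Omega^\bullet)\cong\bigoplus_{a+b=j}H^a(\dd)\otimes H^b(M_l).
$$
\endroster
\endproclaim
\demo{Proof} If $g\le3$, then $s(g)\le1$, and everything follows from the case $d=1$ of Theorem 5.1.

Let $g\ge4$. By Lemma 5.3 and (5.2), $\rho_l$ is surjective in degrees $\le s(g)$. Its source and target have the same dimensions there, so it is bijective in those degrees. This proves (2), and also condition (a) of Theorem 5.1 with $d=s(g)$. Condition (c) is assertion (1).

The proof of Theorem 5.1 shows that $\Psi_l$ is bijective in degrees $<s(g)$, and that it is filtered and induces $\Phi$ on the graded pieces. With (1) and Lemma 2.3 this gives (3).\qed\enddemo

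For example, in the range $0\le q-p<s(g)$ the dimension of $H^{p,q}_0$ is the number of partitions of $p$, except that it is $0$ for $q=p+1$. The answer is even simpler for the Virasoro algebra $\frak v$ itself, the central extension of $\dd$ by $c$, whose centre acts trivially on forms.

\proclaim{Corollary 5.5} If $q-p<s(g)$, then
$$
H^q_{\frak v}(X_l;\Omega^p)\cong\cases P_l^{2p},&\text{ if $q=p$ or $q=p+3$,}\\0,&\text{ otherwise.}\endcases
$$
\endproclaim
\demo{Proof} The complex for $\frak v$ is obtained from that for $\dd$ by adjoining an element of degree $1$ whose differential is $c$. Apply Theorem 5.4(1) and the five lemma to the resulting Gysin sequence. Multiplication by $c$ is injective on $H^*(\dd)$, with cokernel $\bigwedge(\theta)$.\qed\enddemo

\demo{Remark 5.6}
\roster
\item A bound on $q-p$ which is linear in $g$ cannot be avoided. Since $\dim_\cc M_0=3g-1$ and $P_0^{6g}\ne0$, condition (a) of Theorem 5.1 fails for $d=6g$. Hence so does (c). Beyond the range of Theorem 5.4, we have proved that the groups are finite dimensional but have not computed them.
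\item The proof of Theorem 5.1 does not use (5.2). Suppose that (b) holds with $d$ tending to infinity with $g$. Then (a) and the algebraic independence of the stable classes $\kappa_n$, due to Miller and Morita, give the Mumford conjecture by a count of dimensions. Conversely, we have deduced (b) from that conjecture. So the conjecture is equivalent to the assertion that $H^*_\dd(X_l;\Cal O)=H^*(\dd)$ stably, uniformly in $l$. We do not have a proof of this assertion independent of [MW].
\item We have used formal coordinates and algebraic forms throughout. The complex analytic version of the dressed moduli considered in [Ka2] is not treated here.
\endroster
\enddemo

\Refs\widestnumber\key{ADKP}
\ref\key ADKP\by E. Arbarello, C. De Concini, V. Kac and C. Procesi\paper Moduli spaces of curves and representation theory\jour Comm. Math. Phys.\vol117\yr1988\pages1--36\endref
\ref\key BS\by A. Beilinson and V. Schechtman\paper Determinant bundles and Virasoro algebras\jour Comm. Math. Phys.\vol118\yr1988\pages651--701\endref
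\ref\key BoS\by R. Bott and G. Segal\paper The cohomology of the vector fields on a manifold\jour Topology\vol16\yr1977\pages285--298\endref
\ref\key D\by V. Dotsenko\paper Homology of the Lie algebra of vector fields on a line with coefficients in symmetric powers of its adjoint representation\jour Funct. Anal. Appl.\vol40\yr2006\endref
\ref\key FGT\by S. Fishel, I. Grojnowski and C. Teleman\paper The strong Macdonald conjecture and Hodge theory on the loop Grassmannian\jour Ann. of Math.\vol168\yr2008\pages175--220\endref
\ref\key FB\by E. Frenkel and D. Ben-Zvi\book Vertex algebras and algebraic curves\bookinfo 2nd ed.\publ Amer. Math. Soc.\yr2004\endref
\ref\key F\by D. B. Fuks\book Cohomology of infinite-dimensional Lie algebras\publ Consultants Bureau\yr1986\endref
\ref\key Go\by L. V. Goncharova\paper The cohomologies of Lie algebras of formal vector fields on the line\jour Funct. Anal. Appl.\vol7\yr1973\endref
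\ref\key HK\by B. Hennion and M. Kapranov\paper Gelfand-Fuchs cohomology in algebraic geometry and factorization algebras\jour J. Amer. Math. Soc.\vol36\yr2023\pages311--396\endref
\ref\key Kal\by J. Kalkman\paper BRST model for equivariant cohomology and representatives for the equivariant Thom class\jour Comm. Math. Phys.\vol153\yr1993\pages447--463\endref
\ref\key Ka1\by N. Kawazumi\paper On the complex analytic Gel'fand-Fuks cohomology of open Riemann surfaces\jour Ann. Inst. Fourier\vol43\yr1993\pages655--712\endref
\ref\key Ka2\bysame\paper Moduli space and complex analytic Gel'fand Fuks cohomology of Riemann surfaces\jour RIMS K\^oky\^uroku\vol878\yr1994\endref
\ref\key Ka3\bysame\paper An application of the second Riemann continuation theorem to cohomology of the Lie algebra of vector fields on the complex line\paperinfo arXiv preprint, August 2005\endref
\ref\key Ka4\bysame\paper A generalization of the Morita-Mumford classes to extended mapping class groups for surfaces\jour Invent. Math.\vol131\yr1998\pages137--149\endref
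\ref\key KM\by N. Kawazumi and S. Morita\paper The primary approximation to the cohomology of the moduli space of curves and cocycles for the Mumford-Morita-Miller classes\paperinfo preprint UTMS 2001-13\endref
\ref\key Kh\by A. Khoroshkin\paper Characteristic classes of flags of foliations and Lie algebra cohomology\paperinfo arXiv:1303.1889\endref
\ref\key Ko\by M. Kontsevich\paper The Virasoro algebra and Teichm\"uller spaces\jour Funct. Anal. Appl.\vol21\yr1987\pages156--157\endref
\ref\key L\by E. Looijenga\paper Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel-Jacobi map\jour J. Algebraic Geom.\vol5\yr1996\pages135--150\endref
\ref\key MW\by I. Madsen and M. Weiss\paper The stable moduli space of Riemann surfaces: Mumford's conjecture\jour Ann. of Math.\vol165\yr2007\pages843--941\endref
\ref\key W\by N. Wahl\paper Homological stability for mapping class groups of surfaces\paperinfo arXiv:1006.4476\endref
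\endRefs
\enddocument
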